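\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\begin{document}

\title{Free modules of differential forms and Veronese cones}
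\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $n$-dimensional complex singularities whose module of reflexive $p$-forms is free for some $1\le p\le n-1$.
They are exactly the quotients of singularities with free tangent module by a cyclic group of order dividing $p$, acting freely in codimension $1$ and by scalars on a basis of $1$-forms.
Those that are log canonical, smooth in codimension $2$, or quasihomogeneous are the Veronese cones of degree dividing $p$.
This solves Graf's generalized Lipman--Zariski problem for these classes in all degrees, including the open range $2\le p\le n-2$.

We also prove Graf's conjecture on complete intersections, solve his weak problem with no hypothesis on the singularities, and show that a projective klt variety with flat bundle of $p$-forms is a quotient of an abelian variety.
\end{abstract}

\subjclass{14B05, 32S05, 13N05, 14M10}
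\keywords{Lipman--Zariski problem, reflexive differential, Veronese cone, complete intersection, Azumaya algebra}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,x)$ be a germ of a reduced complex space of pure dimension $n$, and let $\Omega^p_X$ be its module of K\"ahler $p$-forms.
The double dual $\Omega_X^{[p]}$ of $\Omega^p_X$ is called the module of \emph{reflexive $p$-forms}.
If $X$ is normal, it consists of the holomorphic $p$-forms on the smooth locus $X_\sm$.
All of these modules are free when $X$ is smooth, and one would like to know how far the converse holds.

For $p=1$, freeness of $\Omega_X^{[1]}$ is equivalent to that of the tangent module $T_X$, and the Lipman--Zariski conjecture predicted that $X$ is then smooth.
Lipman~\cite{Lip65} showed that $X$ is normal.
Smoothness was proved by Hochster~\cite{Hoc77} in the graded case, by Flenner~\cite{Fle88} for varieties smooth in codimension $2$, by K\"allstr\"om~\cite{Kal11} for complete intersections, and by Druel~\cite{Dru14} and Graf--Kov\'acs~\cite{GK14} for log canonical varieties.
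A recent preprint \cite{Ope26} constructs a singular normal surface with free tangent sheaf.
At the other end, for $p=n$, every normal Gorenstein singularity has a free module of reflexive $p$-forms.

Graf~\cite[Question~1.2]{Gra15} asked what happens for the degrees in between, and called this the \emph{generalized Lipman--Zariski problem}.
He found that there are singular examples among the germs
\[
V_{n,m}:=(\CC^n,0)/\mu_m,
\]
where the group $\mu_m$ of $m$th roots of unity acts by scalar multiplication.
The germ $V_{n,m}$ is the vertex of the cone over the $m$th Veronese embedding of $\PP^{n-1}$.
For $p=n-1$ he proved that there are no other examples which are log canonical or smooth in codimension $2$.
For all $1\le p\le n-1$ he excluded singular hypersurfaces that are smooth in codimension $2$ (see \cite[Thms.~1.6, 1.8]{Gra15}).
The classification for $2\le p\le n-2$ is the first of the open problems listed in \cite[\S1.4]{Gra15}.
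\smallskip

Our main result reduces every degree $p$ to the degree $1$.

\begin{thm}\label{main}
Let $(X,x)$ be a reduced germ of pure dimension $n$, and let $1\le p\le n-1$.
The following are equivalent.
\begin{enumerate}
\item\label{m1} The module $\Omega_X^{[p]}$ is free.
\item\label{m2} The germ $X$ is normal, and $\Omega^{[1]}_X\cong L^{\oplus n}$ for a reflexive module $L$ of rank $1$ whose order in the divisor class group divides $p$.
\item\label{m3} There are a divisor $m$ of $p$, a normal germ $Y$, and an action of $\mu_m$ on $Y$, free in codimension $1$, such that $X\cong Y/\mu_m$ and $\Omega_Y^{[1]}$ has a basis $\alpha_1,\dots,\alpha_n$ with $\zeta^*\alpha_i=\zeta\alpha_i$ for all $\zeta\in\mu_m$ and all $i$.
\end{enumerate}
\end{thm}

Wherever the Lipman--Zariski conjecture is known for $Y$, this gives a complete list.

\begin{thm}\label{class}
Let $x$ be a point of an $n$-dimensional complex algebraic variety $X$, and let $1\le p\le n-1$.
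Assume one of the following.
\begin{enumerate}
\item[(a)] The pair $(X,\Delta)$ is log canonical for some effective divisor $\Delta$.
\item[(b)] The singular locus of $X$ has codimension at least $3$.
\item[(c)] $X=\Spec B$ for a graded algebra $B=\bigoplus_{i\ge0}B_i$ with $B_0=\CC$, and $x$ is the vertex.
\end{enumerate}
Then $\Omega_X^{[p]}$ is free at $x$ if and only if $(X,x)$ is analytically isomorphic to $V_{n,m}$ for some divisor $m$ of $p$.
\end{thm}

Thus in each dimension there are only finitely many such singularities.
They are isolated, and since $m<n$ they are terminal.
\smallskip

The next two results prove the conjecture made in \cite[\S1.4]{Gra15}, that Theorems~1.8 and 1.9 of that paper extend from hypersurfaces to complete intersections.
For the second of them no hypothesis on the singularity turns out to be necessary, which answers \cite[Question~1.3]{Gra15} in full.

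\begin{thm}\label{ci}
Let $(X,x)$ be a complete intersection germ of dimension $n$ whose singular locus has codimension at least $3$.
If $\Omega^{[p]}_X$ is free for some $1\le p\le n-1$, then $X$ is smooth.
\end{thm}

\begin{thm}\label{weak}
Let $(X,x)$ be a reduced germ of pure dimension $n$.
If the quotient of $\Omega_X^p$ by its torsion submodule is free for some $1\le p\le n$, then $X$ is smooth.
\end{thm}

Graf also asked whether, for hypersurfaces, the hypothesis on the codimension in Theorem~\ref{ci} can be dropped.
Here our answer is only partial.
Proposition~\ref{rest} removes the hypothesis for all algebraic complete intersections when $p$ and $n$ are coprime, and describes the case that remains open.
\smallskip

In \S\ref{flat} we solve the global problem raised in \cite[\S1.4]{Gra15}.
A holomorphic vector bundle is called \emph{flat} if it comes from a linear representation of the fundamental group.
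For $p=1$ the following result goes back to Greb, Kebekus and Peternell~\cite{GKP16}, and for $p=n-1$ it is \cite[Cor.~1.7]{Gra15}.

\begin{thm}\label{torus}
Let $X$ be a normal variety of dimension $n$ such that $(X,\Delta)$ is klt for some effective divisor $\Delta$.
Assume that $\Omega^p_{X_\sm}$ is flat for some $1\le p\le n-1$.
Then $X$ has only quotient singularities.
If $X$ is projective, there are an abelian variety $A$ and a finite Galois morphism $A\to X$ which is \'etale in codimension $1$.
\end{thm}

For $p=n-1$, the wedge product identifies $\Omega_X^{[p]}$ with a twist of $T_X$.
No such identification exists for the intermediate degrees.
We use instead that the trace-free endomorphisms of $\Omega_X^{[1]}$ form a direct summand of the endomorphisms of $\Omega_X^{[p]}$.
If the latter module is free, then $\End(\Omega^{[1]}_X)$ is an Azumaya algebra, hence a matrix algebra, and its idempotents split $\Omega^{[1]}_X$ (see Proposition~\ref{split}).

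The passage from a free endomorphism ring to an Azumaya algebra is a classical technique of Auslander and Goldman~\cite{AG60}.
Splittings of the form $L^{\oplus n}$, and the cyclic quotient singularities to which they lead, occur in the work of Greb, Kebekus and Peternell~\cite{GKP21,GKP22} on projectively flat sheaves over klt spaces.
There a projectively flat structure is the starting point, while here it is a consequence, and $X$ is arbitrary.
The use of a cyclic cover follows \cite{Gra15}.

\subsection*{Notation}

We write $M^*$ for the dual of a module $M$.
If $L$ is reflexive of rank $1$ over a normal domain, $L^{[i]}$ denotes its $i$th reflexive tensor power.
We use without comment that reflexive modules over a normal domain, and maps between them, are determined by their restriction to any open set whose complement has codimension at least $2$.

The local ring of a germ $(X,x)$ is denoted by $(R,\mm)$.
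It is the analytic local ring, for which $\Omega^1_X$ is the universally finite module of differentials.
If $X$ is algebraic, one may equally take the henselization of the algebraic local ring.
Freeness, normality and smoothness do not depend on this choice.
In both cases $R$ is a henselian Noetherian $\CC$-algebra with residue field $\CC$.

\section{Gauss maps and normality}\label{gauss}

Let $X$ be a reduced analytic subset of pure dimension $n$ of an open set in $\CC^N$.
Its \emph{Gauss map} $X_\sm\to\Gr(n,\CC^N)$ sends a point to its tangent space.
The closure of its graph in $X\times\Gr(n,\CC^N)$ is the \emph{Nash blow-up} of $X$.
Nobile~\cite[Thm.~2]{Nob75} proved that the Nash blow-up maps isomorphically to $X$ only if $X$ is smooth.

\begin{lem}\label{nobile}
Let $1\le p\le n$.
If the subbundle $\bigwedge^pT_{X_\sm}$ of $X_\sm\times\bigwedge^p\CC^N$ extends to a subbundle of $X\times\bigwedge^p\CC^N$, then $X$ is smooth.
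\end{lem}

\begin{proof}
Consider the map
\[
j\colon\Gr(n,\CC^N)\to G:=\Gr\bigl(\tbinom np,\textstyle\bigwedge^p\CC^N\bigr),\quad W\mapsto\bigwedge^pW.
\]
It is injective, because $W$ is spanned by the contractions of elements of $\bigwedge^pW$ with $(p-1)$-forms.
It has constant rank, because it is $\GL_N$-equivariant and its source is homogeneous.
So $j$ is an injective immersion of a compact manifold, that is, a closed embedding.

The extended subbundle defines a holomorphic map $X\to G$ which sends the dense subset $X_\sm$ into the image of $j$.
As $X$ is reduced, this map factors through $j$.
Thus the Gauss map extends holomorphically to $X$.
The Nash blow-up is the graph of this extension, and Nobile's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
The quotient of $\Omega^p_X$ by its torsion is also a quotient of the free module $\Omega^p_{\CC^N}|_X$.
If it is free, its dual is a subbundle of $X\times\bigwedge^p\CC^N$ near $x$, equal to $\bigwedge^pT_{X_\sm}$ over $X_\sm$.
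Now apply Lemma~\ref{nobile}.
\end{proof}

With Lemma~\ref{nobile} at hand, Lipman's depth argument for $p=1$ in \cite{Lip65} works in every degree.

\begin{prp}\label{normal}
If $\Omega_X^{[p]}$ is free at $x$ for some $1\le p\le n$, then $X$ is normal at $x$.
\end{prp}

\begin{proof}
Set $M:=(\Omega_X^p)^*$.
Since $M$ is a dual, the natural map $M\to M^{**}$ is split injective.
Since $X$ is reduced, its cokernel is torsion.
The cokernel is also a summand of a torsion-free module, so it vanishes.
Hence $M=(\Omega_X^{[p]})^*$ is free.

Dualizing a presentation of $\Omega_X^p$ as a quotient of $\Omega^p_{\CC^N}|_X$ gives an exact sequence
\[
0\to M\to\OO_X\otimes\textstyle\bigwedge^p\CC^N\to C\to0,
\]
in which $C$ is a submodule of a free module.
Near $x$, the sheaf $C$ is free at smooth points, and by Lemma~\ref{nobile} at no others.
By the Nullstellensatz, it follows that for $\pp\in\Spec R$ the module $C_\pp$ is non-free precisely if $\pp$ contains the ideal $I$ of $\Sing X$.

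Let $\pp\supset I$.
Then $C_\pp$ has projective dimension $1$, and the Auslander--Buchsbaum formula reads
\[
\depth R_\pp=1+\depth C_\pp.
\]
In particular $R_\pp$ has positive depth.
So does $C_\pp$, being a non-zero submodule of a free module, and therefore $\depth R_\pp\ge2$.
For $\pp\not\supset I$ the ring $R_\pp$ is regular.
By Serre's criterion, $R$ is normal.
\end{proof}

\section{Splitting of reflexive modules}\label{splitting}

In this section $(R,\mm)$ is a henselian normal Noetherian local $\CC$-algebra with residue field $\CC$.
Let $F$ be a finitely generated reflexive $R$-module of rank $n\ge2$, and let $U\subset\Spec R$ be the open set on which $F$ is locally free.
The complement of $U$ has codimension at least $2$.

A rational representation $\rho\colon\GL_n\to\GL(W)$ associates with $F|_U$ a vector bundle on $U$.
We denote its reflexive extension to $\Spec R$ by $F^{[\rho]}$.
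We say that $\rho$ has \emph{degree} $d$ if every scalar $t$ acts on $W$ as $t^d$.

\begin{prp}\label{split}
Assume that $\rho$ has degree $d$ and is non-trivial on $\SL_n$.
Then $F^{[\rho]}$ is free if and only if $F\cong L^{\oplus n}$ for a reflexive module $L$ of rank $1$ with $L^{[d]}\cong R$.
\end{prp}

\begin{proof}
If $F\cong L^{\oplus n}$, then $F|_U$ has scalar transition functions, so that
\begin{equation}\label{scalar}
F^{[\rho]}\cong L^{[d]}\otimes_\CC W.
\end{equation}
This module is free if and only if $L^{[d]}$ is.
It is therefore enough to show that freeness of $F^{[\rho]}$ implies $F\cong L^{\oplus n}$ for some $L$.

The group $\SL_n$ is connected and its Lie algebra is simple.
Hence the derivative
\[
d\rho\colon\mathfrak{sl}_n\to\End(W)
\]
is injective.
It is $\GL_n$-equivariant for the actions by conjugation, and by complete reducibility it has an equivariant left inverse.
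Passing to the associated bundles on $U$ and extending them, we find that the module $\End_0(F)$ of trace-free endomorphisms of $F$ is a direct summand of the free module $\End(F^{[\rho]})$.
Thus the $R$-algebra
\[
\Lambda:=\End(F)=R\oplus\End_0(F)
\]
is free of rank $n^2$.

Now consider the map
\begin{equation}\label{azumaya}
\Lambda\otimes_R\Lambda^{\mathrm{op}}\to\End_R(\Lambda),\quad a\otimes b\mapsto(c\mapsto acb),
\end{equation}
between free modules of rank $n^4$.
On $U$ the algebra $\Lambda$ is locally a matrix algebra, and there \eqref{azumaya} is bijective.
Its determinant therefore lies in no prime of height $1$, so it is a unit.
Reducing \eqref{azumaya} modulo $\mm$, we see that a two-sided ideal of $\Lambda/\mm\Lambda$ is stable under every linear endomorphism of $\Lambda/\mm\Lambda$.
This algebra is thus simple, and by Wedderburn's theorem it is the algebra of complex $n\times n$ matrices.

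Since $R$ is henselian, the diagonal matrix units lift to orthogonal idempotents $e_1,\dots,e_n\in\Lambda$ with sum $1$.
The right $\Lambda$-modules $e_i\Lambda$ are projective and have isomorphic reductions modulo $\mm$.
By Nakayama's lemma they are isomorphic.
This means that for each $i$ there are $u_i\in e_i\Lambda e_1$ and $v_i\in e_1\Lambda e_i$ with
\[
u_iv_i=e_i,\quad v_iu_i=e_1.
\]
These elements induce inverse isomorphisms between $e_iF$ and $L:=e_1F$.
So $F=\bigoplus_ie_iF\cong L^{\oplus n}$, and $L$ is reflexive of rank $1$.
\end{proof}

\begin{rmk}
If $R$ is factorial, Proposition~\ref{split} says that $F^{[\rho]}$ is free only if $F$ is.
For instance, let $D$ be a reduced hypersurface in $(\CC^n,0)$.
The module $\Omega^p(\log D)$ of logarithmic forms is the reflexive $p$th exterior power of $\Omega^1(\log D)$.
If it is free for a single $1\le p\le n-1$, then $D$ is a free divisor in the sense of Saito~\cite{Sai80}.
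\end{rmk}

\section{Cyclic covers}\label{covers}

We return to a germ $(X,x)$ of dimension $n$ with local ring $R$.

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\le p\le n-1$, the representation $\bigwedge^p\CC^n$ has degree $p$ and is non-trivial on $\SL_n$.
So the equivalence of \eqref{m1} and \eqref{m2} follows from Proposition~\ref{normal}, and from Proposition~\ref{split} applied to $F=\Omega_X^{[1]}$.

Assume \eqref{m2}, and let $m$ be the order of $L$.
An isomorphism $L^{[m]}\cong R$ makes
\begin{equation}\label{cover}
S:=\bigoplus_{i=0}^{m-1}L^{[i]}
\end{equation}
into a finite $\ZZ/m$-graded $R$-algebra.
We let $\zeta\in\mu_m$ act on $L^{[i]}$ as $\zeta^{-i}$, so that $R$ is the ring of invariants.
Over the open set where $L$ is invertible, which contains the regular locus of $R$, the algebra $S$ is locally obtained by adjoining an $m$th root of a unit.
There it is \'etale, and the action is free.
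As $S$ is also reflexive over $R$, it is normal.

We check that $S$ is local.
For $0<i<m$ the product $L^{[i]}\cdot L^{[m-i]}$ lies in $\mm$, since otherwise $L^{[i]}$ would map onto $R$ and so be free.
Therefore
\[
\nn:=\mm\oplus L\oplus\dots\oplus L^{[m-1]}
\]
is an ideal, with $S/\nn=\CC$.
For $s\in L^{[i]}$ with $0<i<m$ we have $s^m=s\cdot s^{m-1}\in\mm$.
Thus $\nn$ is nilpotent modulo $\mm S$, and is the only maximal ideal of $S$.

Let $Y$ be the normal germ with local ring $S$.
Since $Y\to X$ is \'etale in codimension $1$,
\[
\Omega_Y^{[1]}\cong(\Omega_X^{[1]}\otimes_RS)^{**}\cong\bigl((L\otimes_RS)^{**}\bigr)^{\oplus n},
\]
where $\mu_m$ acts on the right-hand side through $S$.
The $S$-module $(L\otimes_RS)^{**}$ is free.
It is generated by the element $1$ of its summand $(L\otimes L^{[m-1]})^{**}\cong R$, on which $\zeta$ acts as $\zeta^{1-m}=\zeta$.
This proves \eqref{m3}.

Finally assume \eqref{m3}.
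The quotient map is \'etale in codimension $1$, so $\Omega_X^{[p]}$ is the module of invariants of $\Omega^{[p]}_Y$.
The latter is free on the forms $\alpha_{i_1}\wedge\dots\wedge\alpha_{i_p}$ with $i_1<\dots<i_p$.
These are invariant because $m$ divides $p$, and so they are a basis of $\Omega_X^{[p]}$ over $R$.
\end{proof}

In the situation of Theorem~\ref{main}, formula \eqref{scalar} determines all the modules of reflexive forms:
\begin{equation}\label{allq}
\Omega_X^{[q]}\cong(L^{[q]})^{\oplus\binom nq},\quad0\le q\le n.
\end{equation}
So $\Omega^{[q]}_X$ is free exactly when the order of $L$ divides $q$.
The case $q=n$ shows that $K_X$ is $\QQ$-Cartier.

\begin{proof}[Proof of Theorem~\ref{class}]
If $m$ divides $p$, then $V_{n,m}$ satisfies condition \eqref{m3} of Theorem~\ref{main}, with the differentials of the coordinates of $\CC^n$ as basis.

Conversely, suppose that $\Omega_X^{[p]}$ is free at $x$.
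Take for $R$ the henselization of the local ring of $X$ at $x$, and construct $Y$ as in \eqref{cover}.
Then $Y$ is the germ of a normal algebraic variety, finite over an \'etale neighborhood of $x$ and \'etale over its smooth locus.
It suffices to show that $Y$ is smooth.
Indeed, $\mu_m$ then acts by the scalars $\zeta$ on the cotangent space of $Y$ at its base point.
An action of a finite group on a smooth analytic germ can be linearized, so that $(X,x)\cong V_{n,m}$.

In case (a), $X$ is itself log canonical near $x$, because $K_X$ is $\QQ$-Cartier.
So is $Y$, by \cite[Prop.~5.20]{KM98}.
A log canonical variety with locally free tangent sheaf is smooth (see \cite[Thm.~1.1]{Dru14} or \cite[Cor.~1.3]{GK14}).

In case (b), the singular locus of $Y$ has codimension at least $3$.
A normal variety with this property and with locally free tangent sheaf is smooth (see \cite{Fle88}).

In case (c), the ring $B$ is normal, being graded and normal at the vertex.
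Let $L'$ be an indecomposable summand, in the category of graded modules, of the module of reflexive $1$-forms of $B$.
Its completion at the vertex is indecomposable (see \cite[Lem.~15.2]{Yos90}), and hence so is $L'\otimes_BR$.
The Krull--Schmidt theorem over the henselian ring $R$ gives $L'\otimes_BR\cong L$.
In particular the graded module $L'^{[m]}$ is free of rank $1$.
After shifting the grading of $L'$ by an element of $\frac1m\ZZ$, we may assume that it is generated in degree $0$.

Now $B':=\bigoplus_{i=0}^{m-1}L'^{[i]}$ is a normal $\frac1m\ZZ$-graded algebra, finite over $B$, and we may take $S=B'\otimes_BR$.
A homogeneous element of negative degree which is integral over $B$ is nilpotent, hence zero.
The degree $0$ part of $B'$ is a reduced finite $\CC$-algebra.
It has no non-trivial idempotents, since $S$ is local, so it equals $\CC$.
The module of derivations of $B'$ is graded and free at the vertex, hence free.
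Hochster's theorem \cite{Hoc77} states that a reduced, finitely generated, non-negatively graded algebra with these two properties is a polynomial ring.
So $Y$ is smooth.
\end{proof}

\begin{exa}\
\begin{enumerate}
\item A log canonical fourfold with locally free $\Omega^{[2]}$ is smooth except for isolated points of type $\CC^4/\{\pm1\}$.
This is the first case outside the degrees $1$ and $n-1$.
\item If $X$ is log canonical of dimension $n\ge4$, and $\Omega_X^{[2]}$ and $\Omega_X^{[3]}$ are both locally free, then $X$ is smooth, by \eqref{allq}.
\item Let $Z$ be a singular normal surface with free tangent sheaf, as in \cite{Ope26}.
Then all modules of reflexive forms on $Z\times\CC^{n-2}$ are free.
Such a surface thus shows that Theorem~\ref{class} needs some hypothesis on $X$.
None of our proofs uses its existence.
\end{enumerate}
\end{exa}

\begin{rmk}
Once $X$ is known to be normal, the exterior power enters only through Proposition~\ref{split}.
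So for normal $X$, Theorems~\ref{main} and \ref{class} hold for every representation of degree $d\ne0$ which is non-trivial on $\SL_n$, with $d$ in place of $p$.
This covers the reflexive symmetric differentials of every positive degree.
\end{rmk}

\section{Complete intersections}\label{lci}

We use Grothendieck's purity theorem \cite[Exp.~X, Thm.~3.4]{SGA2}: if a Noetherian local ring is a complete intersection of dimension at least $3$, then every finite \'etale cover of its punctured spectrum extends to a finite \'etale cover of its spectrum.

\begin{proof}[Proof of Theorem~\ref{ci}]
By Theorem~\ref{main} we have $\Omega_X^{[1]}\cong L^{\oplus n}$ with $L$ of finite order.
Suppose that $L$ is not free, and let $\pp$ be minimal among the primes at which it is not free.
Regular local rings are factorial, so $R_\pp$ is singular and $\dim R_\pp\ge3$.

With $S$ as in \eqref{cover}, the algebra $S_\pp$ is \'etale over the punctured spectrum of $R_\pp$.
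By purity it agrees there with a finite \'etale $R_\pp$-algebra.
Both algebras are reflexive over $R_\pp$, so they coincide.
Then $S_\pp$ is free over $R_\pp$, and so is its summand $L_\pp$.
This contradiction shows that $L$, and with it $\Omega_X^{[1]}$, is free.

The conormal sequence is a free resolution of $\Omega_X^1$ of length at most $1$.
At every prime $\pp$ in the singular locus, the depth of $\Omega^1_X$ is therefore at least $\dim R_\pp-1\ge2$.
At all other primes $\Omega_X^1$ is free.
Thus $\Omega^1_X$ is reflexive, so it equals $\Omega_X^{[1]}$ and is free, and $X$ is smooth.
\end{proof}

Without the hypothesis on the codimension we have the following.

\begin{prp}\label{rest}
Let $X$ be a reduced algebraic local complete intersection of pure dimension $n$, not assumed normal.
Suppose that $\Omega_X^{[p]}$ is locally free for some $1\le p\le n-1$.
If $p$ and $n$ are coprime, for example if $p=n-1$, then $X$ is smooth.

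In general, $X$ is normal and every component of $\Sing X$ has codimension $2$.
At any singular point, $X$ is not log canonical, and every local vector field vanishes.
\end{prp}

\begin{proof}
Normality is Proposition~\ref{normal}.
Let $x$ be a singular point, and let $L$ be as in Theorem~\ref{main}, of order $m$.
K\"allstr\"om~\cite{Kal11} proved that a complex local complete intersection variety with locally free tangent sheaf is smooth.
So $m>1$.
As $X$ is Gorenstein, \eqref{allq} shows that $m$ divides $n$ as well as $p$.
This proves the first assertion.

Theorem~\ref{ci}, applied at general points, excludes components of $\Sing X$ of codimension at least $3$.
If $X$ were log canonical at $x$, then $x$ would be an isolated singular point by Theorem~\ref{class}.
Since $n>p\ge m\ge2$, this is excluded as well.

Finally, let $v$ be a vector field which does not vanish at $x$, so that $v(g)$ is a unit for some $g\in R$.
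Contraction with $v$ maps $\Omega^{[1]}_X\cong L^{\oplus n}$ onto $R$.
As $R$ is local, one of the summands maps onto $R$, which contradicts $m>1$.
\end{proof}

We do not know whether a singular variety as in Proposition~\ref{rest} exists.

\section{Flat bundles of forms}\label{flat}

We need two theorems of Greb, Kebekus and Peternell.
\begin{enumerate}
\item[(A)] Let $X$ be a normal quasi-projective variety with $(X,\Delta)$ klt for some $\Delta$.
There is a finite Galois cover $\gamma\colon X'\to X$, \'etale in codimension $1$, with $X'$ normal, such that every flat bundle on $X'_\sm$ extends to a flat bundle on $X'$ (see \cite[Thm.~1.14]{GKP16}).
\item[(B)] Let $X'$ be a projective klt variety of dimension $n$ which is smooth in codimension $2$.
If $K_{X'}$ is numerically trivial and $c_2(X')\cdot H^{n-2}=0$ for an ample divisor $H$, then $X'$ has a finite cover, \'etale in codimension $2$, by an abelian variety (see \cite[Thm.~1.17]{GKP16}).
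\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{torus}]
The first assertion is local, so we may assume that $X$ is quasi-projective.
Let $\gamma$ be as in (A).
By purity of the branch locus, $\gamma$ is \'etale over $X_\sm$, so the bundle of $p$-forms on $\gamma^{-1}(X_\sm)$ is flat.
The complement of this open set in $X'_\sm$ has codimension at least $2$, and removing it does not change the fundamental group.
Hence $\Omega^p_{X'_\sm}$ is flat.
By (A) it extends to a flat bundle on $X'$, which by reflexivity is $\Omega^{[p]}_{X'}$.

The pair $(X',\gamma^*\Delta)$ is klt.
By Theorem~\ref{class}, every germ of $X'$ is isomorphic to some $V_{n,m}$.
A finite group of automorphisms of $V_{n,m}$ lifts to a finite group acting on the universal cover of a punctured neighborhood of the vertex.
By Hartogs' theorem, this group acts on $(\CC^n,0)$.
Therefore $X$ has only quotient singularities.

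Now let $X$ be projective.
If $n\ge3$, then $X'$ is smooth in codimension $2$, because its singularities are isolated.
If $n=2$, then $p=1$ and $X'$ is smooth.
The flat bundle $\Omega^{[p]}_{X'}$ has vanishing rational Chern classes.
Its determinant corresponds to $\binom{n-1}{p-1}K_{X'}$, so $K_{X'}$ is numerically trivial.

Let $\Sigma\subset X'_\sm$ be the intersection of $n-2$ general members of a very ample linear system $|H|$, and set $E:=\Omega^1_{X'}|_\Sigma$.
The splitting principle gives
\[
0=\ch_2\bigl(\textstyle\bigwedge^pE\bigr)=\tbinom{n-2}{p-1}\ch_2(E)+\tfrac12\tbinom{n-2}{p-2}c_1(E)^2.
\]
Here $c_1(E)^2=0$, and $\binom{n-2}{p-1}\ne0$ because $1\le p\le n-1$.
It follows that $c_2(X')\cdot H^{n-2}=c_2(E)=0$.

By (B), there are an abelian variety $A'$ and a finite morphism $A'\to X'\to X$ which is \'etale in codimension $1$.
Let $A\to X$ be its Galois closure, which is again \'etale in codimension $1$.
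As $A'$ is smooth, $A\to A'$ is \'etale, and so $A$ is an abelian variety.
\end{proof}

\end{document}
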